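\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Af}{\mathbf A_f}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\lieg}{\mathfrak g}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
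\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Reciprocity Law for\\ Rational Structures on Spaces of Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Januszewski constructed $\overline\QQ$-structures on the spaces of cohomological cusp forms of a reductive group, and conjectured that Galois twisting preserves cuspidality and multiplicities. We study these conjectures in regular weight for groups with discrete series, Hermitian or not. They hold for all adjoint groups. In general they are false, and we prove a reciprocity law which replaces them. It shows that the spaces of cusp forms descend from $\overline\QQ$ to an abelian extension of a number field. For an almost simple group the field of rationality is a number field if and only if the Cartan involution is conjugation by an element of square one. For quasi-split adjoint groups the generic cusp forms have a model over a number field.
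\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Hecke eigenvalues of a cohomological cusp form are algebraic numbers. The conjectural dictionary with motives suggests that their Galois conjugates are the eigenvalues of another cusp form of the same kind, and for $\GL(n)$ this is a theorem of Clozel \cite{Cl}. Januszewski \cite{J} brought the archimedean component into this picture. His main theorem for $\GL(n)$ gives a model over a number field of an entire space of cusp forms, as a module for $(\lieg,K)\times G(\Af)$.

For a general reductive group $G$ over $\QQ$ he obtains a model only over $\overline\QQ$ \cite[Theorem 8.17]{J}. Let $\QQ_K$ be a number field over which the maximal compact subgroup $K$ is defined. Then $\sigma\in\Aut(\CC/\QQ_K)$ twists a representation $\Pi=\Pi_\infty\otimes\pi$ into $\Pi^\sigma=\Pi_\infty^\sigma\otimes\pi^\sigma$. Conjectures 8.18 and 8.20 of \cite{J} predict, for cohomological cuspidal $\Pi$, that $\Pi^\sigma$ is cuspidal and that the cuspidal multiplicities agree:
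\begin{equation}\label{eq:conj}
m(\Pi^\sigma)=m(\Pi).
\end{equation}
The field of rationality of the space of cusp forms would then be a number field.

The difficulty is that Betti cohomology sees the sum of the multiplicities over an archimedean $L$-packet, while \eqref{eq:conj} concerns a single member. Coherent cohomology separates the members when there is a Shimura variety. In this paper we separate them by the trace formula, for every group with discrete series.

Throughout, $G$ is connected reductive over $\QQ$, with maximal split central torus $A_G$, and \emph{$G(\RR)/A_G(\RR)^0$ has a compact Cartan subgroup}. Let $E$ be the number field cut out by the Galois action on the based root datum. Thus $E=\QQ$ for inner forms of split groups.

Let $M$ be an irreducible rational representation of $G_\CC$ of highest weight $\lambda$, and let $\delta$ run through the discrete series with the same infinitesimal and central character as $M$. The Harish-Chandra parameter of $\delta$ determines a system of simple roots. Our regularity condition is
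\begin{itemize}
\item[(R)] $\langle\lambda,\alpha^\vee\rangle>0$ for every non-compact simple root $\alpha$ of $\delta$.
\end{itemize}
We consider the admissible $G(\Af)$-module
$$
\cM(\delta)=\bigoplus_\pi m(\delta\otimes\pi)\,\pi .
$$
Its field of rationality $\QQ(\cM(\delta))$ is generated by the traces of all $\QQ$-valued Hecke operators, of all levels.

If $\lambda$ is regular, every $\delta$ satisfies (R). By \cite{VZ}, the module of cusp forms cohomological with respect to $M$, which is the subject of \cite[Theorem 8.17]{J}, is then
\begin{equation}\label{eq:space}
\cS(M)=\bigoplus_\delta\ \delta\otimes\cM(\delta).
\end{equation}
We fix a number field $k\supseteq\QQ_KE$ over which the finitely many $(\lieg,K)$-modules $\delta$ have models. It exists by \cite[Section 7]{J}.

\subsection*{Results for adjoint groups}

For adjoint groups the conjectures hold as stated.

\begin{introtheorem}\label{thm:A}
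Let $G$ be adjoint.
\begin{itemize}
\item[(a)] If $\Pi_\infty$ is a discrete series satisfying {\rm(R)}, then $m(\Pi^\sigma)=m(\Pi)$ for all $\sigma\in\Aut(\CC/\QQ_K)$.
\item[(b)] If $\lambda$ is regular, then $\cS(M)^\sigma\cong\cS(M)$ for every $\sigma\in\Aut(\CC/\QQ_K)$ with $M^\sigma\cong M$, and $\cS(M)$ has a model over $k\QQ^{\ab}$.
\item[(c)] If $\lambda$ is regular and $G$ is quasi-split, the sum of the constituents of $\cS(M)$ with generic finite part has a model over the number field $k$.
\end{itemize}
\end{introtheorem}

Every cusp form on $\GL(n)$ is generic, so (c) is a direct analogue of the existence statement in \cite[Theorem 1]{J}. It applies for example to the split groups $G_2$, $F_4$, $E_8$ and $\mathrm{SO}(2n+1)$.

\subsection*{Results for reductive groups}

In general \eqref{eq:conj} needs a correction. In Section \ref{sec:recip} we attach to $\sigma\in\Aut(\CC/E)$ an element $g_\sigma\in G_{\ad}(\Af)$, by means of the Artin map of $E$ and the Cartan involution $\theta$. It can be chosen to act trivially on representations under the following condition.
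\begin{itemize}
\item[(I)] On the derived group, $\theta=\Ad(x)$ for some $x\in G(\CC)$ with $x^2=1$.
\end{itemize}
Write $E^{(2)}$ for the compositum of all quadratic extensions of $E$, and put ${}^g\pi=\pi\circ\Ad(g)^{-1}$.

\begin{introtheorem}\label{thm:B}
Let $\delta$ satisfy {\rm(R)}.
\begin{itemize}
\item[(a)] For every $\sigma\in\Aut(\CC/E)$ and every irreducible admissible $\pi$,
$$
m\bigl(\delta\otimes{}^{g_\sigma}\pi^\sigma\bigr)=m(\delta\otimes\pi).
$$
\item[(b)] We have $\QQ(\cM(\delta))\subseteq E^{(2)}$. Under {\rm(I)} we have $\QQ(\cM(\delta))\subseteq E$.
\item[(c)] If $\lambda$ is regular, $\cS(M)$ has a model over the abelian extension $kE^{(2)}\QQ^{\ab}$ of $k$. Under {\rm(I)} it has a model over $k\QQ^{\ab}$.
\end{itemize}
\end{introtheorem}

Condition (I) holds if the centre is connected or of odd order. It also holds for $\mathrm{SO}(p,q)$, for $\mathrm{Sp}(p,q)$ and for the quaternionic form of $E_7$. For $\mathrm{SU}(p,q)$ it means that $pq$ is even, and for $\mathrm{Spin}(p,q)$ that $4$ divides $p$ or $q$. It fails for $\mathrm{Sp}_{2n}(\RR)$ and for the simply connected split and Hermitian forms of $E_7$.

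Quaternionic discrete series with $\lambda\ne0$ satisfy (R) \cite[Proposition 2.3.3]{Da}. So on the corresponding spaces of quaternionic cusp forms for $G_2$, $F_4$, $E_7$ and $E_8$, of any level, all Hecke operators have rational characteristic polynomials.

\subsection*{Results for almost simple groups}

Condition (I) is exactly what is needed.

\begin{introtheorem}\label{thm:C}
Let $G=\Res_{F/\QQ}G_0$, with $F$ totally real and $G_0$ absolutely almost simple. Let $\delta$ satisfy {\rm(R)}.
\begin{itemize}
\item[(a)] $\QQ(\cM(\delta))$ is a number field if and only if {\rm(I)} holds.
\item[(b)] If $E=\QQ$, then $\QQ(\cM(\delta))$ equals $\QQ$ if {\rm(I)} holds, and $\QQ^{(2)}$ otherwise.
\item[(c)] Let $\lambda$ be regular. If {\rm(I)} holds, then \eqref{eq:conj} holds for all $\Pi$ in $\cS(M)$ and all $\sigma\in\Aut(\CC/k)$. If {\rm(I)} fails, this is false for every number field in place of $k$, and $\cS(M)$ has no model over any number field.
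\end{itemize}
In particular, Conjectures 8.18 and 8.20 of \cite{J} are both false for $\SL_2$ over $\QQ$, for every choice of $K$.
\end{introtheorem}

Some questions remain open. We do not treat groups without discrete series. Without (R) we prove the reciprocity law only for an alternating sum of multiplicities (Theorem \ref{thm:main}). Under (I) we do not know whether the non-generic part of $\cS(M)$ has a model over a number field; the remaining obstruction lies in Brauer groups. Finally, we claim no compatibility of our models with the Betti rational structure.

\subsection*{Methods of proof and outline of the paper}

The regular terms of the trace formula for $\cM(\delta)$ are values $\Theta_\delta(\gamma)$ of the character of $\delta$ at rational elements, multiplied by rational orbital integrals. In Section 1 we show that $\sigma$ carries such a value to the value at another real element. In Section 2 we find a rational element in this new real conjugacy class whose classes at the finite places are those of $g_\sigma\gamma g_\sigma^{-1}$. Thus $\sigma$ permutes the regular terms.

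In Section 3 we show that the regular terms already determine all multiplicities. For this reason we need neither the unipotent terms nor the stabilization of the trace formula, and we impose no local condition on $\pi$. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section 4. In Section 5 we construct tori which detect the failure of (I), and prove Theorem \ref{thm:C}.

\subsection*{Related work}

The closest earlier results are those of Blasius, Harris and Ramakrishnan \cite{BHR}, who conjugate cusp forms of discrete series type through the coherent cohomology of Shimura varieties. For general $G$, Gan and Raghuram \cite{GR} show that $\pi^\sigma$ is the finite part of a discrete automorphic representation, whose archimedean component is not determined. They obtain more for certain classical groups from Arthur's classification. Hayashi \cite{Ha} refines the archimedean results of \cite{J}, that is, the choice of $k$.

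Mahnkopf \cite{Ma} used the trace formula to conjugate Hilbert modular forms. Dalal \cite{Da} isolates a single discrete series by endoscopy, and describes the quaternionic forms of level one on $G_2$. Pollack \cite{Po} constructs $\overline\QQ$-structures on quaternionic cusp forms for exceptional groups through Fourier coefficients, following his cyclotomic structures for $G_2$.

The phenomenon behind our counterexamples is classical for $\SL_2$: see Hecke \cite{He} and Labesse and Langlands \cite{LL}. The element $g_\sigma$ is modelled on the reciprocity law for connected components of Shimura varieties \cite{De}, and the cohomology class in Section 2 on Langlands' conjugation of special points \cite{Lan}. The use of Iwahori double cosets as test functions with regular support is familiar from work on the fundamental lemma, see \cite{Lab}.

\section*{Notation and Conventions}
\addcontentsline{toc}{section}{Notation and Conventions}

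We take $\overline\QQ\subset\CC$ and write $\Gamma_F$ for absolute Galois groups and $c$ for complex conjugation. The simply connected cover of the derived group is $G_{\scn}$, with centre $Z_{\scn}$. A maximal torus $T\subseteq G$ gives maximal tori $T_{\scn}$ and $T_{\ad}$. The quotient of $X_*(T_{\ad})$ by the coroot lattice is canonically independent of $T$, and so is the quotient of $X^*(T)$ by the root lattice. The action of $\sigma$ on the based root datum is denoted by $\sigma_*$. An element is strongly regular if its centralizer is a maximal torus.

Haar measures on groups of finite ad\`eles give rational volume to compact open subgroups. We put $\pi^\sigma=\pi\otimes_{\CC,\sigma}\CC$ and $\sigma f=\sigma\circ f$, so that $\tr\pi^\sigma(\sigma f)=\sigma(\tr\pi(f))$. For an automorphism $a$ of $G_\RR$ we put ${}^a\delta=\delta\circ a^{-1}$.

\section{Discrete Series}

\subsection{Galois conjugates of character values}

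The discrete series $\delta$ attached to $M$ correspond to the $G(\RR)$-conjugacy classes $\cO_\delta$ of pairs $(T,B)$, where $T\subseteq G_\RR$ is an elliptic maximal torus and $B\supseteq T_\CC$ is a Borel subgroup. For any maximal torus $T$ and any $B\supseteq T_\CC$, let $\lambda_B\in X^*(T)$ be the $B$-highest weight of $M$, and put
$$
u_B=\lambda_B\prod_{\alpha>_B0}(1-\alpha^{-1})^{-1}.
$$
These rational functions on $T$ are linearly independent, because $\lambda+\rho$ is regular. We use two parts of Harish-Chandra's description of the character $\Theta_\delta$ on regular elements \cite{HC,Her}.
\begin{itemize}
\item[(C1)] If $T$ is elliptic, then $\Theta_\delta=\pm\sum_{B:(T,B)\in\cO_\delta}u_B$ on $T(\RR)$, with a sign depending only on $G$.
\item[(C2)] For any $T$, on each connected component of the set of $t\in T(\RR)$ with $\alpha(t)\neq1$ for all real roots $\alpha$, we have $\Theta_\delta=\sum_Bn_Bu_B$ with constants $n_B\in\ZZ$.
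\end{itemize}
These are usually stated for $G_{\scn}(\RR)$. They pass to $G(\RR)$ because $\delta$ is induced from the normal subgroup generated by the centre and the image of $G_{\scn}(\RR)$, and the centre acts through $\lambda$.

Let $T$ be a maximal $\QQ$-torus, with maximal $\QQ$-split subtorus $A_T$ and maximal $\QQ$-anisotropic subtorus $T_c$. We say that $T$ is \emph{of CM type} if $T_c$ is anisotropic over $\RR$. In that case $c$ acts by $1$ on $X_*(A_T)$ and by $-1$ on $X_*(T_c)$, so it commutes with the Galois action. Hence the action of $\sigma\in\Aut(\CC)$ on $X_*(T)$ comes from an automorphism $\sigma_T$ of the real torus $T_\RR$, and
\begin{equation}\label{eq:chi}
\sigma(\chi(\gamma))=(\sigma\chi)(\gamma)=\chi(\sigma_T^{-1}\gamma)\qquad(\chi\in X^*(T),\ \gamma\in T(\QQ)).
\end{equation}
The real roots of $T$ are those trivial on $T_c$. The imaginary roots are those of the Levi subgroup $Z_G(A_T)$.

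\begin{lemma}\label{lem:char}
If $T$ is of CM type and $\gamma\in T(\QQ)$ is regular, then $\sigma(\Theta_\delta(\gamma))=\Theta_\delta(\sigma_T^{-1}\gamma)$ for all $\sigma\in\Aut(\CC)$.
\end{lemma}

\begin{proof}
The element $\sigma_T^{-1}\gamma$ is regular, as $\sigma$ permutes the roots. The real homomorphism $t\mapsto\sigma_T^{-1}(t)t^{-1}$ takes values in $T_c$, and $T_c(\RR)$ is a product of circles on which the real roots are trivial. So $\gamma$ and $\sigma_T^{-1}\gamma$ lie in the same component in (C2). Now use \eqref{eq:chi} and $n_B\in\ZZ$.
\end{proof}

\subsection{Compact and non-compact roots}

For an imaginary root $\alpha$ of a real maximal torus, put $\varepsilon(\alpha)=1$ if $\alpha$ is compact and $\varepsilon(\alpha)=-1$ otherwise. Fix a $\theta$-stable elliptic maximal torus $T_e$ and a cocharacter
$$
\mu\in X_*(T_{e,\ad})\quad\text{with}\quad(-1)^{\langle\alpha,\mu\rangle}=\varepsilon(\alpha)\ \text{ for all roots }\alpha.
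$$
Equivalently, $\theta=\Ad\mu(-1)$ on the derived group. Elements of square one in a torus are values of cocharacters at $-1$. So (I) says that $\mu$ can be chosen in the image of $X_*(T_e)$.

\begin{lemma}\label{lem:grading}
For every maximal torus $T\subseteq G_\RR$ there is $\mu_T\in X_*(T_{\ad})$, congruent to $\mu$ modulo the coroot lattice, with $(-1)^{\langle\alpha,\mu_T\rangle}=\varepsilon(\alpha)$ for all imaginary roots $\alpha$ of $T$.
\end{lemma}

\begin{proof}
Up to $G(\RR)$-conjugacy, $T$ arises from $T_e$ by successive Cayley transforms in non-compact imaginary roots $\beta$. Each is conjugation by an element of $G(\CC)$. The new imaginary roots are the transforms of the old imaginary roots $\alpha\perp\beta$, and $\varepsilon(\alpha)$ changes exactly when $\alpha\pm\beta$ are roots \cite[Proposition 6.72]{Kn}. So it suffices to find $y$ in the coroot lattice such that, for $\alpha\perp\beta$, the integer $\langle\alpha,y\rangle$ is odd exactly when $\alpha\pm\beta$ are roots.

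We may take $y=0$ unless $\beta$ is a short root in a factor of type $B_n$, $C_n$ or $F_4$. We use the standard coordinates. In type $B_n$, and in type $F_4$ with $n=4$, we may assume $\beta=e_1$. The roots in question are the $\pm e_i$ with $i\ge2$, the other roots orthogonal to $\beta$ are the $\pm e_i\pm e_j$ with $i,j\ge2$, and $y=(n-1)e_1+e_2+\dots+e_n$ works. In type $C_n$ we may assume $\beta=e_1-e_2$. The roots in question are $\pm(e_1+e_2)$, and $y=e_1$ works.
\end{proof}

\subsection{Twisting in the adjoint case}

\begin{lemma}\label{lem:twist}
Let $G$ be adjoint, let $K=G^\theta$ be defined over $\QQ_K$, and let $\sigma\in\Aut(\CC/\QQ_K)$. For each $\delta$ there is an automorphism $a$ of $G_\RR$ which induces $\sigma_*$ and satisfies ${}^a\delta\cong\delta^\sigma$.
\end{lemma}

\begin{proof}
The Lie algebra of $K$ determines $\theta$, so $\theta$ is defined over $\QQ_K$. Write $\theta=\Ad(x)$, and write $\delta=A_{\mathfrak b}(\lambda)$ for a pair $(T,B)$ with $T\subseteq K_\CC$. By base change for cohomological induction \cite[Theorem 2.5]{J}, $\delta^\sigma$ is the module attached to $(\sigma T,\sigma B)$ and $\sigma_*\lambda$.

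Choose an automorphism $a'$ of $G_\CC$ which induces $\sigma_*$ and maps $(T,B)$ to $(\sigma T,\sigma B)$. The elements $a'(x)$ and $\sigma(x)=x$ of $\sigma T$ have the same value $\pm1$ on every simple root. Hence they are equal, and $a'$ commutes with $\theta$. The centralizer of $\theta$ in $\Aut(G_\CC)$ is the complexification of its compact group of real points, and its identity component is $K(\CC)^0$. So $K(\CC)^0a'$ contains a real automorphism $a$. Then ${}^a\delta$ is attached to $\sigma_*\lambda$ and to a $K(\CC)$-conjugate of $(\sigma T,\sigma B)$.
\end{proof}

\section{Embeddings of Tori}

\subsection{The reciprocity element}\label{sec:recip}

Choose $n\ge1$ such that $n\mu$ lies in the coroot lattice. Restricting $n\mu$ to the $n$-th roots of unity gives a homomorphism $\iota:\Gm[n]\to Z_{\scn}$. It is dual to $\chi\mapsto n\langle\chi,\mu\rangle\bmod n$, and hence is defined over $E$.

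Let $\sigma\in\Aut(\CC/E)$. Choose a finite id\`ele $t=(t_w)$ of $E$ whose Artin symbol is $\sigma|E^{\ab}$. View $t_w$ in $H^1(E_w,\Gm[n])$ by Kummer theory, and put
$$
z_p=\sum_{w\mid p}\Cor_{E_w/\QQ_p}\iota_*(t_w)\ \in\ H^1(\QQ_p,Z_{\scn}).
$$
Since $H^1(\QQ_p,G_{\scn})$ is trivial \cite[Theorem 6.4]{PlR}, $z_p$ is the coboundary of some $g_p\in G_{\ad}(\QQ_p)$. For almost all $p$ the class $z_p$ is unramified, and by Lang's theorem we may take $g_p\in G_{\ad}(\ZZ_p)$. We set $g_\sigma=(g_p)$. Our results hold for all choices made here. For $\SL_2$ we may take $g_\sigma=\mathrm{diag}(\chi_{\rm cyc}(\sigma),1)$, where $\chi_{\rm cyc}$ is the cyclotomic character.

\begin{lemma}\label{lem:inner}
If $\mu$ is the image of $\tilde\mu\in X_*(T_e)$, then every $g_p$ lies in the image of $G(\QQ_p)$.
\end{lemma}

\begin{proof}
The element $n\mu-n\tilde\mu$ of $X_*(T_e)$ is a cocharacter of the centre $Z$ of $G$, so it is defined over $E$. It extends the composite $\Gm[n]\to Z_{\scn}\to Z$ to $\Gm$. By Hilbert's Theorem 90, the image of $z_p$ in $H^1(\QQ_p,Z)$ vanishes.
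\end{proof}

\begin{definition}
A \emph{twisting datum} is a triple $(\sigma,a,g)$ of one of the following two kinds.
\begin{itemize}
\item[(D1)] $\sigma\in\Aut(\CC/E)$, $a=1$, and $g=g_\sigma$ or $g=g_\sigma^{-1}$.
\item[(D2)] $G$ is adjoint, $\sigma\in\Aut(\CC)$, $a$ is an automorphism of $G_\RR$ inducing $\sigma_*$, and $g=1$.
\end{itemize}
We put $G^\flat=G_{\scn}$ in case (D1) and $G^\flat=G$ in case (D2), and use the same notation for maximal tori.
\end{definition}

\subsection{The real invariant}

Fix a twisting datum and a maximal torus $T\subseteq G$ of CM type. An embedding $j:T\to G$ over a field $L$ is \emph{admissible} if it is conjugate to the inclusion under $G(\overline L)$. If $j$ and $j'=\Ad(h)\circ j$ are two of them, let $\inv(j,j')\in H^1(L,T)$ be the class of $\tau\mapsto j^{-1}(h^{-1}\tau(h))$. We have $\inv(j,j'')=\inv(j,j')+\inv(j',j'')$, and $\inv(j,j')=0$ exactly when $j$ and $j'$ are $G(L)$-conjugate.

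For an admissible embedding $j$ over $\RR$, put
$$
j^\dagger=a\circ j\circ\sigma_T^{-1}.
$$
It is admissible, since $a$ and $\sigma_T$ induce the same automorphism of the based root datum. The map $j\mapsto j^\dagger$ is injective on $G(\RR)$-conjugacy classes. Let $\varepsilon_j$ and $\mu_j$ be the pull-backs of $\varepsilon$ and $\mu_{j(T)}$ along $j$, and put
$$
\eta_j=\sigma\mu_j-\mu_j .
$$
We have $\eta_j\in X_*(T^\flat)$; in case (D1) this holds because $\sigma_T$ lies in the Weyl group. All $\QQ$-rational characters vanish on $\eta_j$, so $c\eta_j=-\eta_j$. Thus $c\mapsto\eta_j(-1)$ defines a class $[\eta_j]\in H^1(\RR,T^\flat)$.

\begin{lemma}\label{lem:real}
The image of $[\eta_j]$ in $H^1(\RR,T)$ is $\inv(j,j^\dagger)$. Its image in $H^1(\RR,G^\flat)$ under $j$ is trivial.
\end{lemma}

\begin{proof}
We identify $T$ with $j(T)$. Let $N$ be the centralizer of $A_T$ in $G_\RR$. Its roots are the imaginary roots.

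In case (D1), $\sigma_T$ is a Weyl element fixing $A_T$ pointwise, so it lies in the Weyl group of $N$. Let $N'\subseteq G_{\scn}$ be the derived group of the preimage of $N$, and put $y=\exp(\pi i\mu_j)\in T_{\scn}(\CC)$. Then $\Ad(y)$ is a Cartan involution of $N'$. Hence $\{h\in N'(\CC):\bar h=yhy^{-1}\}$ is a compact form of $N'$, with maximal torus $(T_{\scn}\cap N')(\RR)$. It contains a representative $h$ of $\sigma_T^{-1}$. We have $j^\dagger=\Ad(h)\circ j$ and
$$
h^{-1}\bar h=(h^{-1}yh)\,y^{-1}=\sigma_T(y)\,y^{-1}=\eta_j(-1).
$$
This proves both claims.

In case (D2) the second claim follows from the first. Since $G$ is adjoint, the character group of the centre $Z_N$ has a basis permuted by $c$, namely the simple roots outside $N$. Hence $H^1(\RR,Z_N)=0$, and $H^1(\RR,T)$ injects into $H^1(\RR,T/Z_N)$. The torus $T/Z_N$ is anisotropic, so the latter group consists of the homomorphisms from the root lattice of $N$ to $\{\pm1\}$. The class of a cocycle $s$ goes to $\alpha\mapsto\operatorname{sgn}\alpha(s)$.

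An imaginary root is compact or not according to the sign of the Killing form on $(X_\alpha,\overline{X_\alpha})$. Twisting complex conjugation by $s$ multiplies this sign by $\operatorname{sgn}\alpha(s)$. So $\inv(j,j^\dagger)$ goes to $\varepsilon_j\varepsilon_{j^\dagger}$. Finally,
$$
\varepsilon_j(\alpha)\,\varepsilon_{j^\dagger}(\alpha)=\varepsilon_j(\alpha)\,\varepsilon_j(\sigma^{-1}\alpha)=(-1)^{\langle\alpha,\eta_j\rangle},
$$
which is also the image of $[\eta_j]$.
\end{proof}

\subsection{The global class}

For a $\QQ$-torus $S$, Tate--Nakayama duality gives an exact sequence
\begin{equation}\label{eq:TN}
H^1(\QQ,S)\to\bigoplus_vH^1(\QQ_v,S)\to\Hom\bigl(H^1(\QQ,X^*(S)),\QQ/\ZZ\bigr),
\end{equation}
in which the second map is the sum of the local cup product pairings \cite[\S2]{Ko}. Every class in $H^1(\QQ,X^*(S))$ has the form $\kappa_s:\tau\mapsto\tau s-s$, where $s\in X^*(S)\otimes\QQ$ is Galois invariant modulo $X^*(S)$. If $\eta\in X_*(S)$ satisfies $c\eta=-\eta$, then
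$$
\langle[\eta],\kappa_s\rangle_\infty=\langle s,\eta\rangle\ \in\ \tfrac12\ZZ/\ZZ .
$$
Indeed, $\eta$ defines a real homomorphism $\mathrm U(1)\to S$. This reduces the formula to $\mathrm U(1)$, where both sides are the perfect pairing of two groups of order two.

For $S=T^\flat$, and likewise for $S=T$, we obtain
\begin{equation}\label{eq:pair}
\langle[\eta_j],\kappa_s\rangle_\infty=\langle\sigma^{-1}s-s,\mu_j\rangle=\langle\sigma^{-1}s-s,\mu\rangle\ \in\ \tfrac12\ZZ/\ZZ .
\end{equation}
Here characters are restricted to $T_{\scn}$, and the last step uses Lemma \ref{lem:grading}. In particular the pairing does not depend on $j$.

Let $\cJ(T)$ be the set of $G(\QQ)$-conjugacy classes of admissible embeddings over $\QQ$. Only finitely many of its elements have given conjugacy classes at all finite places, because $H^1(\RR,T)$ and the Tate--Shafarevich group of $T$ are finite.

\begin{proposition}\label{prop:perm}
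There is a permutation $j\mapsto j'$ of $\cJ(T)$ such that $j'$ is conjugate to $j^\dagger$ under $G(\RR)$, and to $\Ad(g_p)\circ j$ under $G(\QQ_p)$ for every $p$. Here $g_p$ denotes the component of $g$.
\end{proposition}

\begin{proof}
Fix one $\mu_j$ for each $G(\RR)$-conjugacy class of admissible embeddings. Put $b_\infty=[\eta_j]$. Let $b_p\in H^1(\QQ_p,T^\flat)$ be the image of the coboundary $\pm z_p$ of $g_p$ in case (D1), and let $b_p=0$ in case (D2). Almost all $b_p$ are unramified and hence zero. We claim that $(b_v)$ pairs trivially with every $\kappa_s$.

In case (D2), $\mu_j$ is a cocharacter of $T$, so \eqref{eq:pair} vanishes.

In case (D1), restrict $\kappa_s$ to $Z_{\scn}$ and to $\Gamma_E$, and pull it back along $\iota$. The result is the character
$$
\varphi:\Gamma_E\to\tfrac1n\ZZ/\ZZ,\qquad\varphi(\tau)=\langle\tau s-s,\mu\rangle .
$$
The projection formula and local class field theory give
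$$
\sum_p\langle b_p,\kappa_s\rangle_p=\pm\sum_w\varphi(\mathrm{Art}_w(t_w))=\pm\varphi(\sigma).
$$
By \eqref{eq:pair} the real term is $\varphi(\sigma^{-1})$, and it is killed by $2$. So the sum over all places is zero, whatever the sign.

By \eqref{eq:TN} there is $b\in H^1(\QQ,T^\flat)$ with localizations $b_v$. We choose it to depend only on the $G(\RR)$-class of $j$. The image of $b$ in $H^1(\QQ,G^\flat)$ under $j$ is trivial at the finite places by construction, and at infinity by Lemma \ref{lem:real}. The Hasse principle holds for simply connected and for adjoint groups \cite[Theorems 6.6 and 6.22]{PlR}. Hence $j(b_\tau)=h^{-1}\tau(h)$ for some $h\in G^\flat(\overline\QQ)$.

The embedding $j'=\Ad(h)\circ j$ is defined over $\QQ$, and $\inv(j,j')$ is the image of $b$. The image of $b_p$ is $\inv(j,\Ad(g_p)\circ j)$ and that of $b_\infty$ is $\inv(j,j^\dagger)$. So $j'$ has the required local classes.

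The class of $j'$ determines the real class of $j$, hence $b$, hence the class of $j$. So our map is injective. As $nb_p=0$, its $n$-th iterate preserves each of the finite sets of embeddings with given classes at the finite places. Therefore it is bijective.
\end{proof}

\section{Test Functions with Regular Support}

We call $f\in C_c^\infty(G(\Af))$ \emph{regular} if $f=f_p\otimes f^p$ for some prime $p$, with $f_p$ supported on strongly regular elements.

\subsection{The trace formula}

Let $f_\delta$ be a pseudo-coefficient of $\delta$ \cite{CD}. Let $m_{\rm disc}$ denote multiplicity in the discrete spectrum on which $A_G(\RR)^0$ acts as it does on $M$. Put
$$
e(\delta,\pi)=\sum_{\Pi_\infty}m_{\rm disc}(\Pi_\infty\otimes\pi)\tr\Pi_\infty(f_\delta),\qquad
I(\delta,f)=\sum_\pi e(\delta,\pi)\tr\pi(f).
$$
The number $\tr\Pi_\infty(f_\delta)$ is the coefficient of $\delta$ in the expansion of $\Pi_\infty$ in standard modules. It is an integer, and it vanishes unless $\Pi_\infty$ has the infinitesimal character of $M$. So $e(\delta,\pi)\in\ZZ$, and only finitely many $\pi$ of a given level contribute.

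If $\delta$ satisfies (R), then $f_\delta$ has trace zero on all other irreducible essentially unitary representations. This is a result of Vogan, see \cite[Proposition 2.2.1]{Da}. A discrete automorphic representation which is tempered at infinity is cuspidal \cite{Wa}. Hence
\begin{equation}\label{eq:em}
e(\delta,\pi)=m(\delta\otimes\pi)\qquad\text{under (R).}
\end{equation}

Let $\gamma\in G(\QQ)$ be strongly regular, with centralizer $T$ of CM type. Then $T(\QQ)$ is discrete and cocompact in $T(\Af)$. Put
$$
J(\gamma,f)=(-1)^{\dim A_T/A_G}\vol\bigl(T(\QQ)\backslash T(\Af)\bigr)\int_{T(\Af)\backslash G(\Af)}f(x^{-1}\gamma x)\,dx .
$$
This is a finite rational linear combination of values of $f$, so $\sigma(J(\gamma,f))=J(\gamma,\sigma f)$.

\begin{proposition}[Arthur]\label{prop:TF}
For regular $f$,
$$
I(\delta,f)=\sum_\gamma\Theta_\delta(\gamma^{-1})\,J(\gamma,f).
$$
The sum runs over the strongly regular conjugacy classes of $G(\QQ)$ with centralizer of CM type, and has finitely many non-zero terms.
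\end{proposition}

\begin{proof}
This is a special case of the invariant trace formula \cite{Ar88} for $f_\delta\otimes f$, simplified as in \cite[\S\S3--4]{Ar89}. We recall the steps, none of which requires the archimedean function to be stable.

The function $f_\delta$ is cuspidal and its infinitesimal character is regular, so the spectral side is $I(\delta,f)$. By cuspidality the splitting formula reduces the geometric side to the finite sum
$$
\sum_N\frac{|W_0^N|}{|W_0^G|}\sum_{\gamma}a^N(S,\gamma)\,I_N^G(\gamma,f_\delta)\,I_N^N(\gamma,f_N).
$$
Here $N$ runs over the Levi subgroups containing a fixed minimal one, and the last factor is an ordinary orbital integral of the constant term of $f$. As $f$ is regular, it vanishes unless $\gamma$ is strongly regular in $G$. Let $T$ be the centralizer of such a $\gamma$.

For large $S$, the coefficient $a^N(S,\gamma)$ is $\vol(T(\QQ)A_T(\RR)^0\backslash T(\mathbf A))$ if $A_T=A_N$, and zero otherwise \cite[Theorem 8.2]{Ar86}. The factor $I_N^G(\gamma,f_\delta)$ vanishes unless $T/A_N$ is anisotropic over $\RR$. In that case it equals
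$$
(-1)^{\dim A_N/A_G}\vol\bigl(T(\RR)/A_N(\RR)^0\bigr)^{-1}|D^G(\gamma)|_\infty^{1/2}\,\Theta_\delta(\gamma^{-1}),
$$
by \cite[\S4]{Ar89}; see also \cite[Theorem 5.1]{Ar93}. The last factor is $|D^G(\gamma)|_{\Af}^{1/2}$ times the orbital integral of $f$ on $G(\Af)$. The discriminants cancel by the product formula. Each conjugacy class of $G(\QQ)$ arises from $|W_0^G|/|W_0^N|$ pairs $(N,\gamma)$.
\end{proof}

\subsection{Regular functions determine multiplicities}

A character of infinite length can be supported on singular elements, as the regular representation of a compact group shows. The next proposition overcomes this by letting the prime $p$ vary. Put $G_{\ad}(\QQ)^+=G_{\ad}(\QQ)\cap G_{\ad}(\RR)^0$.

\begin{proposition}\label{prop:sep}
Let $d$ be a complex-valued function on the classes of irreducible admissible representations of $G(\Af)$. Assume:
\begin{itemize}
\item[(i)] only finitely many $\pi$ of any given level have $d(\pi)\ne0$;
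\item[(ii)] $d({}^r\pi)=d(\pi)$ for all $r\in G_{\ad}(\QQ)^+$;
\item[(iii)] $\sum_\pi d(\pi)\tr\pi(f)=0$ for all regular $f$.
\end{itemize}
Then $d=0$.
\end{proposition}

\begin{proof}
Fix $\pi$. We show $d(\pi)=0$ in three steps.

\emph{Step 1: choice of the prime.} Choose a maximal $\QQ$-torus $T$ and a finite Galois extension $L$ of $\QQ$ splitting it. Let $\Sigma$ be a finite set of primes outside which $G$ and $T$ have reductive models and $\pi_v$ has a $G(\ZZ_v)$-fixed vector. For $v\notin\Sigma$ the group $G_{\ad}(\ZZ_v)$ acts trivially on the spherical Hecke algebra, so it fixes the class of $\pi_v$. For every $v$ the image of $G(\QQ_v)$ is open in $G_{\ad}(\QQ_v)$.

By class field theory there is a prime $p\notin\Sigma$, completely split in $L$, below a principal prime ideal $(\varpi)$, where $\varpi$ is positive at all real places and as close to $1$ as we wish above $\Sigma$. We use this prime to split $T$ over $\QQ_p$. For $y\in X_*(T_{\ad})$ put $r_y=N_{L/\QQ}(y(\varpi))\in T_{\ad}(\QQ)$. This element lies
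\begin{itemize}
\item in $T_{\ad}(\RR)^0$;
\item in the image of $G(\QQ_v)$ for $v\in\Sigma$ (it suffices to arrange this for a basis of $X_*(T_{\ad})$);
\item in $T_{\ad}(\ZZ_v)$ for $v\notin\Sigma\cup\{p\}$;
\item in $y(p)T_{\ad}(\ZZ_p)$.
\end{itemize}

Choose a Borel subgroup containing $T$ over $\QQ_p$, and let $\mathcal I$ be the corresponding Iwahori subgroup. For irreducible $\tau$ with $\tau^{\mathcal I}\ne0$, put $d_p(\tau)=d(\tau\otimes\pi^p)$. By (ii), $d_p$ is invariant under all $r_y$. It is invariant under $T_{\ad}(\ZZ_p)$, which preserves every double coset of $\mathcal I$. These elements and the image of $G(\QQ_p)$ generate $G_{\ad}(\QQ_p)$. Hence $d_p$ is invariant under $G_{\ad}(\QQ_p)$.

\emph{Step 2: Jacquet modules.} For strictly dominant $y\in X_*(T)$, let $f_y$ be the characteristic function of $\mathcal Iy(p)\mathcal I$. We use two standard facts \cite{Ca,Lab}. First, each element of $\mathcal Iy(p)\mathcal I$ is conjugate to an element of $y(p)T(\ZZ_p)$, and so is strongly regular. Second,
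$$
\tr\tau(f_y)=C(y)\sum_\chi m_\chi(\tau)\,\chi(y(p)).
$$
Here $C(y)>0$ is independent of $\tau$, the sum runs over the unramified characters of $T(\QQ_p)$, and $m_\chi(\tau)$ is the multiplicity of $\chi$ in the normalized Jacquet module.

Apply (iii) to $f_y\otimes f^p$, with $f^p$ of a fixed level at which $\pi^p$ has fixed vectors. By (i) and the linear independence of characters of $G(\Af^p)$, we get $\sum_\tau d_p(\tau)\tr\tau(f_y)=0$. Distinct unramified characters are linearly independent on the semigroup of strictly dominant cocharacters. Therefore
\begin{equation}\label{eq:jac}
\sum_\tau d_p(\tau)\,m_\chi(\tau)=0\qquad\text{for every unramified }\chi .
\end{equation}
By Frobenius reciprocity, $m_\chi(\tau)>0$ exactly when $\tau$ embeds in the principal series $\Ind\chi$.

\emph{Step 3: the socle.} Embed $G_{\QQ_p}$ in a split group $\widetilde G$ with connected centre and the same derived group. Every unramified $\chi$ extends to an unramified $\tilde\chi$, and $\Ind\tilde\chi$ restricts to $\Ind\chi$.

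Since the centre of $\widetilde G$ is connected, the stabilizer of $\tilde\chi$ in the Weyl group is generated by the reflections in the roots $\alpha$ with $\tilde\chi\circ\alpha^\vee=1$. Kato's criterion \cite[Theorem 2.4]{Ka} then says that the spherical vector generates $\Ind\tilde\chi^{-1}$ whenever $|\chi|$ lies in the appropriate closed Weyl chamber. Dually, $\Ind\tilde\chi$ has a unique irreducible subrepresentation $\tilde\tau$, and $\tilde\tau$ is spherical. Choose $\chi$ in this chamber and in the Weyl orbit which parametrizes $\pi_p$.

The $G(\QQ_p)$-socle of $\Ind\chi$ is stable under $\widetilde G(\QQ_p)$. It is semisimple for this larger group, since $G(\QQ_p)$ and the centre generate a subgroup of finite index. So it equals $\tilde\tau$. Hence the $\tau$ with $m_\chi(\tau)>0$ form a single orbit under $G_{\ad}(\QQ_p)$, and this orbit contains $\pi_p$. By Step 1, the left side of \eqref{eq:jac} is a positive multiple of $d(\pi)$.
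\end{proof}

\section{Applications to Automorphic Representations}

\subsection{The reciprocity law}

The following theorem holds in every weight.

\begin{theorem}\label{thm:main}
For every twisting datum $(\sigma,a,g)$, every discrete series $\delta$ attached to a rational representation $M$, and every $\pi$,
$$
e\bigl({}^a\delta,{}^g\pi^\sigma\bigr)=e(\delta,\pi).
$$
\end{theorem}

\begin{proof}
Let $f$ be regular, and put $f'=(\sigma f)\circ\Ad(g)^{-1}$, which is also regular. Let $\gamma$ be strongly regular with centralizer $T$ of CM type. The rational classes in the stable class of $\gamma$ are the $j(\gamma)$ with $j\in\cJ(T)$, each occurring once. Lemma \ref{lem:char} and Proposition \ref{prop:perm} give
$$
\sigma\bigl(\Theta_\delta(j(\gamma)^{-1})\bigr)=\Theta_\delta\bigl(j(\sigma_T^{-1}\gamma)^{-1}\bigr)=\Theta_{{}^a\delta}\bigl(j^\dagger(\gamma)^{-1}\bigr)=\Theta_{{}^a\delta}\bigl(j'(\gamma)^{-1}\bigr).
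$$
The automorphisms $\Ad(g_p)$ preserve Haar measures, and orbital integrals of factorizable functions are products of local ones. So Proposition \ref{prop:perm} also gives $\sigma(J(j(\gamma),f))=J(j'(\gamma),f')$. Summing over $j$ and over the stable classes, we obtain from Proposition \ref{prop:TF}
$$
\sigma(I(\delta,f))=I({}^a\delta,f').
$$

Since $\tr{}^g\pi^\sigma(f')=\sigma(\tr\pi(f))$, this says that the integer-valued function
$$
d(\pi)=e({}^a\delta,{}^g\pi^\sigma)-e(\delta,\pi)
$$
satisfies (iii) of Proposition \ref{prop:sep}. It clearly satisfies (i). For (ii), note that $G_{\ad}(\QQ)$ acts on the discrete spectrum, and that $G_{\ad}(\RR)^0$ acts on $G(\RR)$ by inner automorphisms. Moreover the actions of $r$ and $g$ on isomorphism classes commute, because commutators in $G_{\ad}(\QQ_p)$ come from $G(\QQ_p)$. Hence $d=0$.
\end{proof}

\subsection{Rational models}

We use the standard fact that an $\Aut(\CC/L)$-stable subspace of a vector space with an $L$-structure is defined over $L$.

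\begin{lemma}\label{lem:model}
Let $V$ be a semisimple admissible $G(\Af)$-module, and let $L\subseteq\overline\QQ$ be a field with $V^\sigma\cong V$ for all $\sigma\in\Aut(\CC/L)$. Then $V$ has a model over $L$ in each of the following cases:
\begin{itemize}
\item[(a)] $L\supseteq\QQ^{\ab}$;
\item[(b)] $G$ is quasi-split and adjoint, and all constituents of $V$ are generic.
\end{itemize}
For $G$ as in {\rm(b)}, genericity is preserved by $\Aut(\CC)$.
\end{lemma}

Here generic has the following meaning. Fix a Borel subgroup $TU$ over $\QQ$ and a $\QQ$-homomorphism $U\to\mathbf G_a$ which is non-trivial on every simple root subgroup. Let $\psi$ be its composite with the standard character of $\Af$. We call $\pi$ generic if it is a quotient of the compactly induced module $\mathcal W=\operatorname{c-Ind}_{U(\Af)}^{G(\Af)}\psi$.

\begin{proof}
Let $\pi$ be a constituent with $\pi^{K_f}\ne0$. Its orbit under $\Aut(\CC/L)$ is finite by admissibility. So the traces of the rational Hecke operators on $\pi^{K_f}$ generate a finite extension $L'$ of $L$, and $\Aut(\CC/L')$ is the stabilizer of $\pi$. It suffices to find a model of $\pi$ over $L'$. Its restriction of scalars is then a model over $L$ of the sum over the orbit, and the multiplicity in $V$ is constant on the orbit.

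(a) The image in $\End(\pi^{K_f})$ of the Hecke algebra over $L'$ spans this matrix algebra and has traces in $L'$. By non-degeneracy of the trace form it is an $L'$-form of the matrix algebra. It is split, because an algebraic extension of $\QQ^{\ab}$ has trivial Brauer group \cite[II.3.3]{Se}. So the Hecke module $\pi^{K_f}$ has a model over $L'$. The same then holds for the tensor product $C_c(G(\Af)/K_f)\otimes\pi^{K_f}$ over the Hecke algebra, and for its unique irreducible quotient $\pi$.

(b) As $G$ is adjoint, the half sum $\rho^\vee$ of the positive coroots is a cocharacter of $T$, defined over $\QQ$. We use the customary Galois action on Whittaker functions,
$$
(\sigma\cdot\phi)(h)=\sigma\bigl(\phi(\rho^\vee(\chi_{\rm cyc}(\sigma))^{-1}h)\bigr).
$$
It is a semilinear action on $\mathcal W$ commuting with $G(\Af)$, so genericity is preserved. The functions with values in $\QQ^{\ab}$ span $\mathcal W$ and have open stabilizers in the Galois group of $\QQ^{\ab}$. Hence $\mathcal W$ has a model over $\QQ$. By uniqueness of Whittaker functionals \cite{Sh}, $\Hom(\mathcal W,\pi)$ is a line. So the kernel of $\mathcal W\to\pi$ is stable under $\Aut(\CC/L')$, and $\pi$ has a model over $L'$.
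\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (a) is Theorem \ref{thm:main} in case (D1), combined with \eqref{eq:em}.

Under (I), choose $\mu$ as in Lemma \ref{lem:inner}. Then $g_\sigma$ fixes every isomorphism class, so $\cM(\delta)^\sigma\cong\cM(\delta)$ for all $\sigma\in\Aut(\CC/E)$.

In general, Theorem \ref{thm:main} holds for both $g_\tau$ and $g_\tau^{-1}$, for every $\tau\in\Aut(\CC/E)$. Hence $g_\tau^2$ preserves the class of $\cM(\delta)$. If $\sigma$ fixes $E^{(2)}$, then $\sigma=\tau^2$ on $E^{\ab}$ for some $\tau$, and we may take $g_\sigma=g_\tau^2$. So again $\cM(\delta)^\sigma\cong\cM(\delta)$. This proves (b).

Part (c) follows from (b), Lemma \ref{lem:model}(a) and \eqref{eq:space}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Choose $a$ as in Lemma \ref{lem:twist}. Then $\delta^\sigma={}^a\delta$ satisfies (R) if $\delta$ does. So (a) is Theorem \ref{thm:main} in case (D2), combined with \eqref{eq:em}. If $M^\sigma\cong M$, then $\sigma$ permutes the $\delta$ in \eqref{eq:space}, which gives the first claim of (b). Adjoint groups satisfy (I), so the second claim is Theorem \ref{thm:B}(c). For (c), apply Theorem \ref{thm:B}(b) and Lemma \ref{lem:model}(b), with $L=E$, to the generic part of each $\cM(\delta)$.
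\end{proof}

\section{Optimality}

In this section $G$ is semisimple. We write $X$ for the character lattice of a maximal torus and $Q\subseteq X$ for the root lattice. Pairing with $\mu$ gives a homomorphism $X/Q\to\QQ/\ZZ$.

\subsection{A criterion for irrationality}

\begin{lemma}\label{lem:irr}
Let $T\subseteq G$ be a maximal $\QQ$-torus which is anisotropic over $\RR$, and let $s\in X^*(T)\otimes\QQ$ be Galois invariant modulo $X^*(T)$. If $\sigma\in\Aut(\CC/E)$ satisfies $\langle\sigma s-s,\mu\rangle\notin\ZZ$, then $\cM(\delta)^\sigma\not\cong\cM(\delta)$ for every $\delta$ satisfying {\rm(R)}.
\end{lemma}

\begin{proof}
Let $\cJ_0\subseteq\cJ(T)$ be the finite set of classes which are conjugate to the inclusion at all finite places. For a positive system $B$ of roots of $T$, let $n_B$ be the number of $j\in\cJ_0$ with $(jT,jB)\in\cO_\delta$. These numbers are not all zero. By (C1), for regular $t\in T(\RR)$,
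$$
\Psi(t):=\sum_{j\in\cJ_0}\Theta_\delta(j(t))=\pm\sum_Bn_Bu_B(t).
$$

We claim that $n_Bn_{\sigma B}=0$. Otherwise there are $j_1,j_2\in\cJ_0$ which send $B$ and $\sigma B$, respectively, into $\cO_\delta$. The embedding $j_1^\dagger=j_1\circ\sigma_T^{-1}$ also sends $\sigma B$ into $\cO_\delta$, so it is $G(\RR)$-conjugate to $j_2$. By Lemma \ref{lem:real}, the global class $\inv(j_1,j_2)$ is $[\eta_{j_1}]$ at infinity, and it is zero at all finite places. By \eqref{eq:pair} its pairing with $\kappa_s$ is $\langle\sigma^{-1}s-s,\mu\rangle=-\langle\sigma s-s,\mu\rangle\ne0$. This contradicts \eqref{eq:TN}.

Since $u_B\circ\sigma_T^{-1}=u_{\sigma B}$ and the $u_B$ are linearly independent, the rational functions $\Psi$ and $\Psi\circ\sigma_T^{-1}$ differ. The group $T(\QQ)$ is Zariski dense in $T$. So by \eqref{eq:chi} there is a strongly regular $\gamma\in T(\QQ)$ with $\sigma(\Psi(\gamma^{-1}))\ne\Psi(\gamma^{-1})$.

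Let $f$ be the characteristic function of a compact open neighbourhood $\prod_pU_p$ of $\gamma$, so small that $f$ is regular. Finitely many classes contribute to Proposition \ref{prop:TF}, and shrinking the $U_p$ creates no new ones. Semisimple classes in $G(\QQ_p)$ are closed, so we can remove every class which is not conjugate to $\gamma$ at some $p$. Then
$$
I(\delta,f)=J(\gamma,f)\,\Psi(\gamma^{-1}),\qquad J(\gamma,f)\in\QQ^\times .
$$
By \eqref{eq:em} this is the trace of a rational Hecke operator on $\cM(\delta)$, and $\sigma$ moves it.
\end{proof}

\subsection{Construction of tori}

Let $G=\Res_{F/\QQ}G_0$ be as in Theorem \ref{thm:C}, and assume that (I) fails. Then $\mu\notin X_*(T_e)+2X_*(T_{e,\ad})$. By duality there is $\nu$ with
\begin{equation}\label{eq:nu}
\nu\in X,\qquad2\nu\in Q,\qquad\langle\nu,\mu\rangle\notin\ZZ .
\end{equation}
The lattices $X$ and $Q$ are direct sums over the embeddings of $F$, so we may assume that $\nu$ lies in one summand $X_0$. We use the corresponding embedding to view $F\subset\RR$. Let $Q_0\subseteq X_0$ be the root lattice of $G_0$, let $W$ be its Weyl group, and let $C$ be the $2$-torsion of $X_0/Q_0$. Let $S$ be a non-empty finite set of finite places of $F$, outside which $G_0$ is quasi-split at every finite place.

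We use the following known embedding theorem.
\begin{itemize}
\item[(E)] Let $T_0$ be an $F$-torus with character lattice $X_0$, on which each $\tau\in\Gamma_F$ acts by an element of $W\tau_*$. Suppose that $T_0$ is anisotropic at all real places and at all places of $S$. Then $T_0$ embeds in $G_0$ as a maximal torus, compatibly with the identification of the lattices up to $W$.
\end{itemize}
Indeed, $T_0$ embeds in the quasi-split inner form \cite{Gi}. Over a local field, elliptic tori transfer to all inner forms \cite[\S10]{Ko}. The obstruction to a global embedding vanishes for a torus which is anisotropic at some place \cite[Appendix A]{PR}.

\begin{lemma}\label{lem:tori}
Let $P$ be a finite set of finite places of $F$, disjoint from $S$, whose decomposition groups act trivially on the based root datum of $G_0$. For $v\in P$ let $\omega_v:\Gamma_{F_v}\to\ZZ/2\ZZ$ be a character. Then there are a maximal torus $T_0\subseteq G_0$, anisotropic at all real places, and an element $s_0\in X_0\otimes\QQ$, invariant modulo $X_0=X^*(T_0)$, such that
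$$
\tau s_0-s_0\equiv\omega_v(\tau)\,\nu\pmod{Q_0}\qquad(v\in P,\ \tau\in\Gamma_{F_v}).
$$
\end{lemma}

\begin{proof}
\emph{Inner forms.} Suppose that $\Gamma_F$ acts trivially on the based root datum. There is a compact Cartan subgroup, so $-1\in W$. By weak approximation there is a character $\omega:\Gamma_F\to\ZZ/2\ZZ$ which is non-trivial at the real places and at $S$, and equals $\omega_v$ for $v\in P$. Let $\tau$ act on $X_0$ by $(-1)^{\omega(\tau)}$. Apply (E) and take $s_0=\nu/2$.

\emph{Outer forms.} Otherwise, as $C\ne0$, the type is $A_{2m-1}$ with $m\ge2$ or $D_l$ with $l\ge4$. We first note that $\rho\in X_0$. Its class modulo $Q_0$ is killed by $2$ and is fixed by all diagram automorphisms. If the fundamental group of the root system is cyclic, this class lies in the non-zero group $C$. For even $l$ it is zero or the vector class, and it is zero for $l=4$. For even $l>4$, a non-zero subgroup stable under the diagram automorphism contains the vector class.

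Put $s_0=\rho/2$. Each $z\in C$ is represented by $\frac12\sum_{\alpha\in\Delta(z)}\alpha$ for a unique set $\Delta(z)$ of simple roots. In Bourbaki's numbering, $\Delta(z)$ is contained in
\begin{itemize}
\item $\{\alpha_1,\alpha_3,\dots,\alpha_{2m-1}\}$ in type $A_{2m-1}$;
\item $\{\alpha_{l-1},\alpha_l\}$ in type $D_l$ with $l$ odd;
\item $\{\alpha_1,\alpha_3,\dots,\alpha_{l-3},\alpha_{l-1},\alpha_l\}$ in type $D_l$ with $l$ even.
\end{itemize}
In each case these roots are pairwise orthogonal. Let $w_z$ be the product of the reflections in the roots of $\Delta(z)$. Then $z\mapsto w_z$ is a Galois equivariant homomorphism $C\to W$, and $w_zs_0-s_0\equiv z$ modulo $Q_0$. So a cocycle $\xi:\Gamma_F\to C$ defines an action $\varrho(\tau)=w_{\xi(\tau)}\tau_*$ on $X_0$ with
\begin{equation}\label{eq:xi}
\varrho(\tau)s_0-s_0\equiv\xi(\tau)\pmod{Q_0}.
\end{equation}

This action preserves the root system $\Phi_H=\{\alpha:\langle s_0,\alpha^\vee\rangle\in\ZZ\}$. By Steinberg's theorem, the Weyl group $W_H$ of $\Phi_H$ is the stabilizer in $W$ of $s_0$ modulo $Q_0$. Let $H$ be the quasi-split $F$-group with lattice $X_0$, roots $\Phi_H$ and outer Galois action given by $\varrho$. On a maximal torus $T_0$ of $H$, each $\tau$ acts by an element of $W_H\varrho(\tau)$. So \eqref{eq:xi} holds for the action on $X^*(T_0)$ as well.

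The module $C$ is $\ZZ/2\ZZ$ or $(\ZZ/2\ZZ)^2$. In both cases it is a direct summand of a permutation module over $\ZZ/2\ZZ$, namely the one on its non-zero elements. By Shapiro's lemma, Kummer theory and weak approximation, we can therefore prescribe the class of $\xi$ at finitely many places. We do so as follows.
\begin{itemize}
\item At $v\in P$ we take $\xi=\omega_v\nu$.
\item At a real place, $-c_*$ is the longest element of $W$, so $c$ acts trivially on $C$. We take $\xi(c)=\rho$. Then $-\varrho(c)$ lies in $W$ and sends $s_0$ to $-s_0-\rho\equiv s_0$ modulo $Q_0$. So $-1\in W_H\varrho(c)$, and $H$ has an anisotropic maximal torus at this place.
\item At $v\in S$ we make the connected centre of $H$ anisotropic, so that $H$ again has an anisotropic maximal torus. In type $D_l$ there is nothing to do, since $\Phi_H=D_{\lceil l/2\rceil}+D_{\lfloor l/2\rfloor}$ has full rank. In type $A_{2m-1}$ we have $\Phi_H=2A_{m-1}$ and $C=\{0,z\}$. The centre has dimension one, and $w_z$ acts on it by inversion. So all but one of the local classes of $\xi$ will do.
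\end{itemize}
By weak approximation for the variety of maximal tori \cite[\S7.1]{PlR}, $H$ has a maximal $F$-torus $T_0$ which is anisotropic at the real places and at $S$. Now apply (E).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If (I) holds, all claims follow from Theorem \ref{thm:B}(b), since $\Aut(\CC/k)$ fixes each $\delta$. So assume that (I) fails.

(a) Let $k'\supseteq E$ be a finite Galois extension of $\QQ$. It contains $F$. Choose a prime $p$ which splits completely in $k'$ and lies below no place of $S$. Choose a prime $\mathfrak P$ of $\overline\QQ$ above $p$, and an element $\sigma$ of its inertia group with $\sigma\sqrt p=-\sqrt p$. Then $\sigma$ fixes $k'$. We extend it to $\CC$.

Apply Lemma \ref{lem:tori} to the set $P$ of places above $p$. At $v=\mathfrak P\cap F$ we use the decomposition group of $\mathfrak P$ and the character of $\QQ_p(\sqrt p)$. At the other places of $P$ we take $\omega_v=0$. Put $T=\Res_{F/\QQ}T_0$ and
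$$
s=\sum_{r}r\otimes s_0\ \in\ X^*(T)\otimes\QQ,
$$
where $r$ runs through representatives of $\Gamma_\QQ/\Gamma_F$, including $1$. Then $s$ is Galois invariant modulo $X^*(T)$, and $\sigma(r\otimes s_0)=r\otimes(r^{-1}\sigma r)s_0$. For $r\ne1$, the element $r^{-1}\sigma r$ lies in an inertia group above one of the other places of $P$. Hence $\sigma s-s\equiv\nu$ modulo $Q$.

By \eqref{eq:nu} and Lemma \ref{lem:irr}, $\sigma$ moves $\cM(\delta)$. So $\QQ(\cM(\delta))\not\subseteq k'$. As $k'$ was arbitrary, this proves (a).

(b) Here $F=\QQ$ and $G$ is an inner form of a split group. Let $L$ be an imaginary quadratic field in which no place of $S$ splits. The first construction in Lemma \ref{lem:tori}, applied to the character of $L$, shows together with Lemma \ref{lem:irr} that every $\sigma$ which is non-trivial on $L$ moves $\cM(\delta)$. Hence $L\subseteq\QQ(\cM(\delta))$.

Given a rational number $d>0$, there is $d'<0$ such that neither $d'$ nor $dd'$ is a square at any place of $S$. So these fields $L$ generate $\QQ^{(2)}$. The opposite inclusion is Theorem \ref{thm:B}(b).

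(c) Suppose that \eqref{eq:conj} holds for all $\sigma$ fixing a number field $k'$, or that $\cS(M)$ has a model over $k'$. By \eqref{eq:space}, $\Aut(\CC/kk')$ then preserves the class of each $\cM(\delta)$. This contradicts (a).

Finally, $\SL_2$ does not satisfy (I), so \eqref{eq:conj} fails for it. Its cuspidal multiplicities are at most one \cite{Ra}. Hence there are a cohomological cuspidal $\Pi$ and a $\sigma\in\Aut(\CC/k)$ for which $\Pi^\sigma$ is not cuspidal automorphic.
\end{proof}

\end{document}
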